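\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cogen}{cogen}
\DeclareMathOperator{\Zsp}{Zsp}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\bar{\mathcal{C}}}
\newcommand{\bF}{\bar{\mathcal{F}}}
\newcommand{\ft}{\mathfrak{t}}
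\newcommand{\fs}{\mathfrak{s}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{A direct approach to infinite $\tau$-tilting theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schlegel's theorem that torsion classes over an Artin algebra are parametrized by support $\tau$-tilting subsets of the Ziegler spectrum, and torsion-free classes by support $\tau^-$-tilting subsets. Both bijections come from a single construction by universal extensions, combined with Ziegler's theorem that a definable subcategory is determined by its indecomposable pure-injectives. The proof identifies the subset attached to a torsion class as a set of Ext-projective modules. The same construction also yields the classification of torsion pairs in an essentially small abelian category by cosilting subsets.
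\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an Artin algebra and $\fmod A$ its category of finite length modules. Adachi, Iyama and Reiten \cite{AIR} showed that a functorially finite torsion class in $\fmod A$ is encoded by its indecomposable Ext-projective modules, and described the resulting sets by means of the Auslander-Reiten translation $\tau$. An arbitrary torsion class may have no non-zero Ext-projectives of finite length. Angeleri H\"ugel, Laking and Sentieri \cite{ALS} classified all torsion pairs by passing to the Ziegler spectrum $\Zsp A$, the space of indecomposable pure-injective modules \cite{Ziegler}. Schlegel \cite{Schlegel} then brought $\tau$ back into this setting, using Krause's extension of $\tau$ and $\tau^-$ to all modules \cite{KrauseSpec}. Our purpose is to give a short and direct proof of his theorem.

We recall the notions from \cite{Schlegel}. Write $\Proj A$ and $\Inj A$ for the sets of indecomposable projective and injective modules, and $\Hom^{\mathrm{fin}}$ for the morphisms whose image has finite length. Let $U\subseteq \Zsp A$.
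\begin{itemize}
\item[(1)] A pair $(U,V)$ with $V\subseteq \Proj A$ is \emph{$\tau$-rigid} if $\Hom^{\mathrm{fin}}(U,\tau U)=0$ and $\Hom(V,U)=0$.
\item[(2)] A pair $(U,V)$ with $V\subseteq \Inj A$ is \emph{$\tau^-$-rigid} if $\Hom^{\mathrm{fin}}(\tau^- U,U)=0$ and $\Hom(U,V)=0$.
\item[(3)] Pairs are ordered by inclusion in both components. The first components of the maximal $\tau$-rigid pairs are the \emph{support $\tau$-tilting subsets}, and those of the maximal $\tau^-$-rigid pairs are the \emph{support $\tau^-$-tilting subsets}.
\end{itemize}
Further, $\gen U$ consists of the finite length quotients of direct sums of modules in $U$, and $\cogen U$ of the finite length submodules of products of modules in $U$. The following is \cite[Theorem A]{Schlegel}, supplemented by formulas for the inverse maps.

\begin{thmA}[Theorem \ref{main}]
The assignments $U\mapsto \gen U$ and $U\mapsto\cogen U$ define bijections
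\begin{align*}
\{\text{support $\tau$-tilting subsets of $\Zsp A$}\}&\longrightarrow\{\text{torsion classes in $\fmod A$}\},\\
\{\text{support $\tau^-$-tilting subsets of $\Zsp A$}\}&\longrightarrow\{\text{torsion-free classes in $\fmod A$}\},
\end{align*}
and all of these subsets are closed. For a torsion pair $(\cT,\cF)$, the subsets corresponding to $\cT$ and to $\cF$ are, respectively,
\begin{gather*}
\{X\in\Zsp A\mid \Hom(X,\cF)=0=\Ext^1(X,\cT)\},\\
\{Y\in\Zsp A\mid \Hom(\cT,Y)=0=\Ext^1(\cF,Y)\}.
\end{gather*}
\end{thmA}

The second formula appears in \cite{ALS,Schlegel}. The first supplies the direct description of the support $\tau$-tilting subset that is left open after \cite[Corollary 4.7]{Schlegel}.

The approach of \cite{ALS} concerns the torsion-free side and runs through cosilting complexes, their hearts and the Ziegler spectrum of the derived category. In \cite{Schlegel} the $\tau^-$-part of Theorem A is derived from a classification for abelian categories, which rests on a theorem about locally coherent exact structures, by means of an Auslander-Reiten formula for large modules. The $\tau$-part is then reached by translating to fp-idempotent ideals, dualizing the ideals and translating back. This uses the correspondence between such ideals and closed sets, and the fact that $\tau$ induces a homeomorphism between subspaces of $\Zsp A$.

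We need none of these tools. The idea is to drop indecomposability and pure-injectivity from the two formulas above. One obtains two definable subcategories of $\Mod A$, in which modules are easy to construct: universal extensions embed any module of $\cF$ into a module of the second, and dualizing this one embedding over $A^{\op}$ shows that any module of $\cT$ is a quotient of a module of the first. Maximality is a formal consequence, because $\tau$ and $\tau^-$ exchange the two subcategories up to projective and injective summands. Apart from textbook homological algebra, the only input is Ziegler's theorem, which leads from a definable subcategory to its points and back.

The construction by universal extensions works in any ind-completion of an abelian category. So we also recover the general classification \cite[Theorem C]{Schlegel}, whose terminology is recalled in Section \ref{sec:abelian}. It plays no role in our proof of Theorem A.

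\begin{thmB}[Theorem \ref{general}]
For an essentially small abelian category $\cC$ with ind-completion $\bC$, the assignment $U\mapsto\cogen U$ is a bijection from the cosilting subsets of $\Zsp\bC$ to the torsion-free classes in $\cC$, with inverse $\cF\mapsto\Inj\bF$. Every cosilting subset is closed.
\end{thmB}

\section{Definable subcategories and Ext-injectives}\label{sec:definable}

In this section we construct Ext-injective objects for a torsion-free class. Let $\cC$ be an essentially small abelian category. Its ind-completion $\bC$ is a Grothendieck category that contains $\cC$ as the exact abelian subcategory of finitely presented objects, and each object of $\bC$ is a filtered colimit of objects of $\cC$, see \cite{CB}. For Theorem A one may read $\cC=\fmod A$ and $\bC=\Mod A$ throughout.

A short exact sequence in $\bC$ is \emph{pure} if it stays exact under $\Hom(L,-)$ for all $L\in\cC$, and an object is \emph{pure-injective} if all pure sequences starting in it split. A full subcategory $\cD\subseteq\bC$ is \emph{definable} if there is a set of morphisms $\alpha$ in $\cC$ such that $\cD$ consists of the objects $Y$ for which every $\Hom(\alpha,Y)$ is surjective. Such a subcategory is closed under products and pure subobjects. The \emph{Ziegler spectrum} $\Zsp\bC$ is the set of isomorphism classes of indecomposable pure-injective objects, and its closed sets are the sets $\cD\cap\Zsp\bC$ with $\cD$ definable. The following basic result goes back to Ziegler \cite{Ziegler}; see also \cite[Chapter 5]{Prest} for modules.

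\begin{thm}\label{ziegler}\cite[Section 12.2]{KrauseBook}
Let $\cD\subseteq\bC$ be definable. Every object of $\cD$ is a pure subobject of a product of objects in $\cD\cap\Zsp\bC$. In particular, a definable subcategory that contains $\cD\cap\Zsp\bC$ contains $\cD$.
\end{thm}

For $N\in\cC$ the condition $\Hom(N,-)=0$ is definable, by the morphism $N\to0$. The next lemma shows that $\Ext^1(N,-)=0$ is definable as well.

\begin{lem}\label{ext}
Let $N\in\cC$ and $Y\in\bC$. Then $\Ext^1(N,Y)=0$ if and only if $\Hom(\alpha,Y)$ is surjective for all monomorphisms $\alpha\colon K\to L$ in $\cC$ with cokernel $N$.
\end{lem}

\begin{proof}
The condition is necessary by the long exact sequence. Conversely, consider an extension $0\to Y\to E\to N\to 0$. As $N$ is finitely generated, there is a morphism $L\to E$ with $L\in\cC$ such that $L\to N$ is epic. Let $\alpha\colon K\to L$ be the kernel of $L\to N$. The extension lies in the image of the connecting map $\Hom(K,Y)\to\Ext^1(N,Y)$, which is zero if $\Hom(\alpha,Y)$ is surjective.
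\end{proof}

Let $\ft=(\cT,\cF)$ be a \emph{torsion pair} in $\cC$. That is, $\Hom(\cT,\cF)=0$ and each object of $\cC$ has a subobject in $\cT$ with quotient in $\cF$. We put
\[
\bF=\{Y\in\bC\mid\Hom(\cT,Y)=0\},\qquad
\cI_\ft=\{Y\in\bF\mid \Ext^1(\cF,Y)=0\}.
\]
The class $\bF$ is closed under subobjects, extensions, products, coproducts and filtered colimits, and $\bF\cap\cC=\cF$. We further set
\[
U^-_\ft=\cI_\ft\cap\Zsp\bC,\qquad V^-_\ft=\{Q\in\Inj\bC\mid\Hom(\cF,Q)=0\},
\]
where $\Inj\bC$ is the set of indecomposable injectives. For $U\subseteq\Zsp\bC$ let $\cogen U$ be the class of objects of $\cC$ that embed into a product of objects in $U$.

The construction below is the small object argument, in the form familiar from Eklof and Trlifaj \cite{ET}. For modules, sequences as in (2) are known, compare \cite{BZ}.

\begin{prop}\label{inj}
Let $\ft=(\cT,\cF)$ be a torsion pair in $\cC$.
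\begin{itemize}
\item[(1)] The subcategory $\cI_\ft$ is definable.
\item[(2)] Each $M\in\cF$ has an exact sequence $0\to M\to Y\to Z\to0$ with $Y\in\cI_\ft$ and $Z\in\bF$.
\item[(3)] We have $\cogen U^-_\ft=\cF$.
\end{itemize}
\end{prop}

\begin{proof}
(1) This follows from Lemma \ref{ext} and the sentence preceding it.

(2) Put $Y_0=M$. Given $Y_n$, consider, up to isomorphism, all pairs of morphisms $\alpha\colon K\to L$ and $f\colon K\to Y_n$ where $\alpha$ is a monomorphism in $\cC$ with cokernel in $\cF$. Let $Y_n\to Y_{n+1}$ be the pushout of $\bigoplus\alpha$ along $(f)\colon\bigoplus K\to Y_n$, the sums running over these pairs. It is a monomorphism whose cokernel is a coproduct of objects in $\cF$. Set $Y=\varinjlim Y_n$. By the closure properties of $\bF$, both $Z=\varinjlim Y_n/M$ and $Y$ lie in $\bF$. For $\alpha$ as above, any morphism $K\to Y$ factors through some $Y_n$ and hence extends along $\alpha$. So $Y\in\cI_\ft$ by Lemma \ref{ext}.

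(3) The inclusion $\cF\subseteq\cogen U^-_\ft$ follows from (1), (2) and Theorem \ref{ziegler}. The other one holds since $\bF$ is closed under products and subobjects.
\end{proof}

\section{Torsion pairs over an Artin algebra}\label{sec:artin}

We now prove Theorem A. Let $A$ be an Artin algebra and let $D$ be the standard duality, regarded as a faithful exact functor on all modules. Recall that every $A$-module has a projective cover, and that every projective module is a direct sum of modules in $\Proj A$. The Nakayama functor $\nu=DA\otimes_A-$ is an equivalence from the projective to the injective modules, with quasi-inverse $\nu^-=\Hom(DA,-)$. For arbitrary modules $X$ and $Y$ one defines
\[
\tau X=\Ker\nu p,\qquad \tau^-Y=\Coker\nu^-q,
\]
where $p\colon P_1\to P_0$ is a minimal projective presentation of $X$ and $q\colon Q_0\to Q_1$ is a minimal injective copresentation of $Y$.

Let $M\in\fmod A$. For a projective module $P$ we have $\Hom(M,\nu P)\cong DM\otimes_AP$, and so there is a natural isomorphism
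\begin{equation}\label{nak}
D\Hom(M,\nu P)\cong\Hom(P,M).
\end{equation}
We also use the standard isomorphisms
\begin{equation}\label{tor}
\Ext^i_A(X,M)\cong D\Tor_i^A(DM,X),\qquad \Tor^A_i(DM,DY)\cong D\Ext^i_{A^{\op}}(DM,Y)
\end{equation}
for $X\in\Mod A$ and $Y\in\Mod A^{\op}$.

For a torsion pair $\ft=(\cT,\cF)$ in $\fmod A$, the counterparts of $\cI_\ft$, $U^-_\ft$ and $V^-_\ft$ are
\begin{gather*}
\cP_\ft=\{X\in\Mod A\mid\Hom(X,\cF)=0=\Ext^1(X,\cT)\},\\
U^+_\ft=\cP_\ft\cap\Zsp A,\qquad V^+_\ft=\{P\in\Proj A\mid\Hom(P,\cT)=0\}.
\end{gather*}

\begin{prop}\label{proj}
Let $\ft=(\cT,\cF)$ be a torsion pair in $\fmod A$.
\begin{itemize}
\item[(1)] The subcategory $\cP_\ft$ is definable.
\item[(2)] Each $M\in\cT$ is a quotient of a module in $\cP_\ft$.
\item[(3)] We have $\gen U^+_\ft=\cT$.
\end{itemize}
\end{prop}

\begin{proof}
(1) We check that $\Ext^i(-,M)=0$ is a definable condition for $M\in\fmod A$ and $i\geq0$. Take a resolution $R_\bullet$ of $DM$ by finitely generated projectives, and put $R^j=\Hom_{A^{\op}}(R_j,A)$ and $R^{-1}=0$. Since $R_j\otimes_AX\cong\Hom(R^j,X)$, the group $\Tor_i^A(DM,X)$ is the cokernel of $\Hom(\alpha,X)$ for the induced morphism $\alpha\colon\Coker(R^{i-1}\to R^i)\to R^{i+1}$. Now use \eqref{tor}.

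(2) Apply Proposition \ref{inj} to the torsion pair $(D\cF,D\cT)$ in $\fmod A^{\op}$. We get a monomorphism $DM\to Y$ with $\Hom(D\cF,Y)=0=\Ext^1(D\cT,Y)$. Its dual is an epimorphism $DY\to M$, and $DY\in\cP_\ft$ by \eqref{tor}.

(3) We have $\gen U^+_\ft\subseteq\cT$ because $\Hom(U^+_\ft,\cF)=0$. Let $M\in\cT$ and let $M'$ be the sum of the images of all morphisms from modules in $U^+_\ft$ to $M$. Then $M'\in\gen U^+_\ft\subseteq\cT$, so $\Ext^1(U^+_\ft,M')=0$. Hence every morphism from a module in $U^+_\ft$ to $M/M'$ lifts to $M$ and is therefore zero. As the condition $\Hom(-,M/M')=0$ is definable, Theorem \ref{ziegler} gives $\Hom(\cP_\ft,M/M')=0$. By (2) this forces $M'=M$.
\end{proof}

Two elementary lemmas relate $\cP_\ft$ and $\cI_\ft$ to $\tau$. For finite length modules the first is due to Auslander and Smal\o\ \cite[Proposition 5.8]{AS}. Versions of its second part for large modules are in \cite[Lemma 4.13]{ZW} and \cite[Theorem 3.5]{Schlegel}.

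\begin{lem}\label{as}
Let $(\cT,\cF)$ be a torsion pair in $\fmod A$ and $X,Y\in\Mod A$.
\begin{itemize}
\item[(1)] $\Hom(\cT,\tau X)=0$ if and only if $\Ext^1(X,\cT)=0$.
\item[(2)] $\Hom(\tau^-Y,\cF)=0$ if and only if $\Ext^1(\cF,Y)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{nak} we have $D\Hom(M,\tau X)\cong\Coker\Hom(p,M)$ for $M\in\fmod A$. If this vanishes, then every morphism $\im p\to M$ extends to $P_0$, so $\Ext^1(X,M)=0$. Conversely, assume $\Ext^1(X,\cT)=0$ and let $M\in\cT$. Represent an element of $\Coker\Hom(p,M)$ by a morphism $f\colon P_1\to M$ whose image has least possible length, and put $K=\Ker p$. Since $M/f(K)\in\cT$, the induced morphism $\im p\to M/f(K)$ extends to $P_0$, and the extension lifts to some $g\colon P_0\to M$. Then $\im(f-gp)\subseteq f(K)$, so $f(K)=\im f$ by the choice of $f$. As $K$ is superfluous in $P_1$, we get $f=0$.

(2) By \eqref{nak} we have $\Hom(\tau^-Y,M)\cong D\Coker\Hom(M,q)$. If this vanishes, then every morphism $M\to\im q$ lifts to $Q_0$, so $\Ext^1(M,Y)=0$. Conversely, assume $\Ext^1(\cF,Y)=0$ and let $M\in\cF$. Represent an element of $\Coker\Hom(M,q)$ by a morphism $f\colon M\to Q_1$ whose kernel has greatest possible length. Since $N=f^{-1}(\im q)\in\cF$, the restriction $N\to\im q$ lifts to $Q_0$, and the lift extends to some $g\colon M\to Q_0$. Then $f-qg$ vanishes on $N$, so $N=\Ker f$. As $\im q$ is essential in $Q_1$, we get $f=0$.
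\end{proof}

Thus the two definable subcategories have the symmetric description
\begin{equation}\label{sym}
\begin{aligned}
\cP_\ft&=\{X\in\Mod A\mid\Hom(X,\cF)=0=\Hom(\cT,\tau X)\},\\
\cI_\ft&=\{Y\in\Mod A\mid\Hom(\tau^-Y,\cF)=0=\Hom(\cT,Y)\}.
\end{aligned}
\end{equation}

\begin{lem}\label{swap}
Let $\ft$ be a torsion pair in $\fmod A$.
\begin{itemize}
\item[(1)] Each $Y\in\cI_\ft$ is isomorphic to $\tau X\oplus\nu P$ with $X\in\cP_\ft$ and $P$ projective.
\item[(2)] Each $X\in\cP_\ft$ is isomorphic to $\tau^-Y\oplus P$ with $Y\in\cI_\ft$ and $P$ projective.
\end{itemize}
\end{lem}

\begin{proof}
(1) Put $X=\tau^-Y$. Like any projective presentation of $X$, the morphism $\nu^-q$ is the direct sum of a minimal one, an isomorphism and a morphism $P\to0$. Applying $\nu$ and taking kernels gives $Y\cong\tau X\oplus\nu P$. Now $X\in\cP_\ft$ by \eqref{sym}.

(2) Put $Y=\tau X$. The morphism $\nu p$ is the direct sum of a minimal injective copresentation of $Y$, an isomorphism and a morphism $0\to\nu P$. Applying $\nu^-$ and taking cokernels gives $X\cong\tau^-Y\oplus P$, and $Y\in\cI_\ft$ by \eqref{sym}.
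\end{proof}

We can now determine the maximal pairs. The torsion class in Step 2 below is the one used for Bongartz completion in \cite{AIR}. The interplay of $\tau$ and $\tau^-$ in Step 3 is modeled on the finite length case \cite{AIR}; compare also \cite[Proposition 4.8]{Schlegel}, where such a relation is deduced from the classification.

\begin{thm}\label{main}
As $\ft$ runs through the torsion pairs in $\fmod A$, the pairs $(U^+_\ft,V^+_\ft)$ are precisely the maximal $\tau$-rigid pairs and the pairs $(U^-_\ft,V^-_\ft)$ are precisely the maximal $\tau^-$-rigid pairs. Consequently, Theorem A holds.
\end{thm}

\begin{proof}
We use the description \eqref{sym} throughout.

\emph{Step 1. The pair $(U^+_\ft,V^+_\ft)$ is $\tau$-rigid and $(U^-_\ft,V^-_\ft)$ is $\tau^-$-rigid.}
Let $\ft=(\cT,\cF)$. The finite length quotients of $X\in U^+_\ft$ lie in $\cT$, so $\Hom^{\mathrm{fin}}(X,\tau U^+_\ft)=0$. Since $DA$ is a cogenerator, $X$ embeds into a product of such quotients, so $\Hom(V^+_\ft,X)=0$. Likewise, the finite length submodules of $Y\in U^-_\ft$ lie in $\cF$ and their union is $Y$. Hence $\Hom^{\mathrm{fin}}(\tau^-U^-_\ft,Y)=0$ and $\Hom(Y,V^-_\ft)=0$.

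\emph{Step 2. Every $\tau$-rigid pair lies below some $(U^+_\ft,V^+_\ft)$, and every $\tau^-$-rigid pair below some $(U^-_\ft,V^-_\ft)$.}
If $(U,V)$ is $\tau$-rigid, then
\[
\cT=\{M\in\fmod A\mid\Hom(M,\tau U)=0=\Hom(V,M)\}
\]
is closed under quotients and extensions, so it belongs to a torsion pair $\ft=(\cT,\cF)$. By rigidity $\cT$ contains all finite length quotients of modules in $U$. Thus $\Hom(U,\cF)=0$ and $(U,V)\leq(U^+_\ft,V^+_\ft)$. If $(U,V)$ is $\tau^-$-rigid, then
\[
\cF=\{M\in\fmod A\mid\Hom(\tau^-U,M)=0=\Hom(M,V)\}
\]
is a torsion-free class containing all finite length submodules of modules in $U$. Its torsion pair $\ft=(\cT,\cF)$ satisfies $\Hom(\cT,U)=0$, and so $(U,V)\leq(U^-_\ft,V^-_\ft)$.

\emph{Step 3. Different torsion pairs $\ft=(\cT,\cF)$ and $\fs=(\cS,\cG)$ give incomparable pairs.}
Suppose that $(U^+_\ft,V^+_\ft)\leq(U^+_\fs,V^+_\fs)$. Then $\cT\subseteq\cS$ by Proposition \ref{proj}, and $\cP_\ft\subseteq\cP_\fs$ by Theorem \ref{ziegler}. By Proposition \ref{inj} and Lemma \ref{swap}, any $M\in\cF$ embeds into a module $\tau X\oplus\nu P\in\cI_\ft$ with $X\in\cP_\ft$. From $X\in\cP_\fs$ we get $\Hom(\cS,\tau X)=0$. By \eqref{nak} the indecomposable summands of $P$ lie in $V^+_\ft\subseteq V^+_\fs$, so also $\Hom(\cS,\nu P)=0$. Hence $M\in\cG$. We have shown $\cT\subseteq\cS$ and $\cF\subseteq\cG$, so $\ft=\fs$.

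Suppose that $(U^-_\ft,V^-_\ft)\leq(U^-_\fs,V^-_\fs)$. Then $\cF\subseteq\cG$ by Proposition \ref{inj}, and $\cI_\ft\subseteq\cI_\fs$ by Theorem \ref{ziegler}. By Proposition \ref{proj} and Lemma \ref{swap}, any $M\in\cT$ is a quotient of a module $\tau^-Y\oplus P\in\cP_\ft$ with $Y\in\cI_\ft$. From $Y\in\cI_\fs$ we get $\Hom(\tau^-Y,\cG)=0$. By \eqref{nak} the functor $\nu$ sends the indecomposable summands of $P$ into $V^-_\ft\subseteq V^-_\fs$, so also $\Hom(P,\cG)=0$. Hence $M\in\cS$, and again $\ft=\fs$.

The three steps prove the first assertion. So the support $\tau$-tilting subsets are the sets $U^+_\ft$ and the support $\tau^-$-tilting subsets are the sets $U^-_\ft$. By Propositions \ref{inj} and \ref{proj} these sets are closed and satisfy $\gen U^+_\ft=\cT$ and $\cogen U^-_\ft=\cF$. This is Theorem A.
\end{proof}

\section{The case of an abelian category}\label{sec:abelian}

We return to an essentially small abelian category $\cC$ and prove Theorem B by the same three steps, using only Section \ref{sec:definable}. The following notions are those of \cite[Definition 2.4]{Schlegel}.

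\begin{df}
Let $U\subseteq\Zsp\bC$ and $V\subseteq\Inj\bC$. The pair $(U,V)$ is \emph{cogen-rigid} if
\begin{itemize}
\item[(1)] $\Ext^1(\cogen U,U)=0$,
\item[(2)] the objects of $U$ are filtered colimits of objects in $\cogen U$,
\item[(3)] each object of $\cC$ has a left $\cogen U$-approximation, and
\item[(4)] $\Hom(X,V)=0$ whenever $X$ is a product of objects in $U$.
\end{itemize}
The first components of the maximal cogen-rigid pairs are the \emph{cosilting subsets}.
\end{df}

Let $\ft=(\cT,\cF)$ be a torsion pair in $\cC$. If $Y\in\bF$ is a filtered colimit of objects $Y_i\in\cC$, then the colimit of their torsion subobjects vanishes, so $Y$ is also the colimit of their torsion-free quotients. Thus $\bF=\varinjlim\cF$. Let $\Inj\bF$ be the set of indecomposable injectives of the exact category $\bF$, that is, of indecomposable $Y\in\bF$ with $\Ext^1(\bF,Y)=0$. One inclusion in the next lemma is argued as in \cite[Proposition 2.6]{Schlegel}.

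\begin{lem}\label{points}
We have $U^-_\ft=\Inj\bF$. In particular, $\Inj\bC$ consists of the $Y\in\Zsp\bC$ with $\Ext^1(\cC,Y)=0$.
\end{lem}

\begin{proof}
Let $Y\in U^-_\ft$ and let $0\to Y\to E\to Z\to0$ be exact with $Z\in\bF$. A morphism from an object of $\cC$ to $Z$ factors through an object of $\cF$, and so lifts to $E$. Hence the sequence is pure and splits.

Conversely, let $Y\in\Inj\bF$. Then $Y\in\cI_\ft$, so Theorem \ref{ziegler} provides a pure sequence $0\to Y\to E\to Z\to0$ where $E$ is a product of objects in $U^-_\ft$. Morphisms from objects of $\cT$ to $Z$ lift to $E$ and therefore vanish. So $Z\in\bF$, the sequence splits, and $Y$ is pure-injective. The last claim is the case $\ft=(0,\cC)$.
\end{proof}

In Step 3 below we keep the plan of \cite[Theorem 2.7]{Schlegel}, which is to treat quotients of objects in $\cF$ first and to use the second component afterwards. One exact sequence takes the place of the argument with adjoint functors between exact categories.

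\begin{thm}\label{general}
As $\ft$ runs through the torsion pairs in $\cC$, the pairs $(U^-_\ft,V^-_\ft)$ are precisely the maximal cogen-rigid pairs. Consequently, Theorem B holds.
\end{thm}

\begin{proof}
\emph{Step 1. The pair $(U^-_\ft,V^-_\ft)$ is cogen-rigid.}
We have $\cogen U^-_\ft=\cF$ by Proposition \ref{inj}, and torsion-free quotients are left $\cF$-approximations. The other conditions hold as $\Ext^1(\cF,U^-_\ft)=0$ and products of objects in $U^-_\ft$ lie in $\bF=\varinjlim\cF$.

\emph{Step 2. Every cogen-rigid pair $(U,V)$ lies below some $(U^-_\ft,V^-_\ft)$.}
Put $\cF=\cogen U$ and $\cT=\{L\in\cC\mid\Hom(L,\cF)=0\}$. Let $L\in\cC$ and let $K$ be the kernel of a left $\cF$-approximation of $L$, so that $L/K\in\cF$. A morphism $K\to Y$ with $Y\in U$ extends to $L$ by condition (1). By condition (2) the extension factors through an object of $\cF$, so it vanishes on $K$. Thus $\Hom(K,U)=0$ and $K\in\cT$. Hence $\ft=(\cT,\cF)$ is a torsion pair. Now $U\subseteq U^-_\ft$ by (1) and (2), and $V\subseteq V^-_\ft$ by (4) and injectivity.

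\emph{Step 3. Different torsion pairs $\ft=(\cT,\cF)$ and $\fs=(\cS,\cG)$ give incomparable pairs.}
Suppose that $(U^-_\ft,V^-_\ft)\leq(U^-_\fs,V^-_\fs)$. Then $\cF\subseteq\cG$ by Proposition \ref{inj}, and $\cI_\ft\subseteq\cI_\fs$ by Theorem \ref{ziegler}. We fix $M\in\cG$ and show that $M\in\cF$.

First, the image of any morphism $L\to M$ with $L\in\cF$ lies in $\cF$. Indeed, let $T\in\cT\cap\cG$ be the $\ft$-torsion subobject of the image. Taking its preimage gives an exact sequence $0\to K\to L'\to T\to0$ with $K,L'\in\cF$. Choose $0\to K\to Y\to Z\to0$ as in Proposition \ref{inj}. The outer terms of the exact sequence
\[
\Hom(T,Z)\longrightarrow\Ext^1(T,K)\longrightarrow\Ext^1(T,Y)
\]
vanish, since $Z\in\bF$ and $Y\in\cI_\fs$. So $T$ is a summand of $L'$, and $T=0$.

These images form a directed family of subobjects of $M$. Their union $N$ lies in $\bF$ and contains the image of every morphism from an object of $\bF$ to $M$. Given $Z\to M/N$ with $Z\in\bF$, the pullback along $M\to M/N$ is an extension of $Z$ by $N$. It lies in $\bF$ and so maps into $N$. Therefore $\Hom(\bF,M/N)=0$. As $\bF$ is closed under subobjects, the injective hull of $M/N$ belongs to the definable subcategory
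\[
\{W\in\bC\mid\Hom(\cF,W)=0=\Ext^1(\cC,W)\},
\]
whose intersection with $\Zsp\bC$ is $V^-_\ft$ by Lemma \ref{points}. By Theorem \ref{ziegler} the object $M/N$ embeds into a product of objects in $V^-_\ft\subseteq V^-_\fs$. But $\Hom(M,V^-_\fs)=0$, so $M=N\in\bF\cap\cC=\cF$. Hence $\ft=\fs$.

The three steps prove the first assertion. The cosilting subsets are thus the sets $U^-_\ft=\Inj\bF$, which are closed and satisfy $\cogen U^-_\ft=\cF$ by Proposition \ref{inj}.
\end{proof}

\end{document}
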